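# The Price of Real Alignment: Sharp Bounds for Sum-Difference Exponents and Reed–Solomon Repair

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, the monomial directions of real interference alignment are applied to two problems about linear forms, and their loss is proved to be optimal up to a constant factor. The converse rests on an entropy inequality which states that the cost of dilating a random variable by an integer polynomial is linear in the degree plus the logarithmic height. First, it is proved that the sum-difference exponent of any bounded set of slopes is $2-\Theta(1/D)$, where $D$ is the rational complexity of the target slope. This settles a conjecture of Tao. Second, the repair bandwidth of every Reed–Solomon code of dimension $k\ge3$ over a prime field $\mathbb F_p$, with $d>k$ helpers and arbitrary nonlinear repair, is proved to exceed the cut-set bound by $\Theta((\log p)/\rho)$, where $\rho$ is the analogous complexity of the evaluation points. Finally, for almost all such codes, the excess is shown to be $\Theta((\log p)^{1-1/(d-2)})$.

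## I. Introduction

Many problems in information theory and combinatorics ask for a signal that is small under several linear maps and large under one more. Interference alignment is a general method for building such signals. In [1], Cadambe and Jafar used monomials in the channel matrices as signaling directions. In [2], Motahari, Oveis-Gharan, Maddah-Ali, and Khandani showed that the directions can be embedded in a single real number. Integer streams are placed along monomials in the cross gains, so that a cross gain only shifts the directions. The direct gain is kept out of the monomials, and a Diophantine condition separates signal from interference. In [3], sumset inequalities are used to show that rational gains force a loss. This suggests asking how the loss depends on the arithmetic of the coefficients. The question also arises in two problems outside wireless communication.

The first comes from the Kakeya problem. Bourgain [4] and Katz and Tao [5] bounded the dimension of Kakeya sets through the sum-difference exponents $\mathrm{SD}(R;s)\le2$, which compare the entropy of $X+sY$ with the entropies of $X+aY$ for $a\in R$, cf. [6]. In [7], Tao studied these exponents for a fixed number $m+3$ of rational slopes. He introduced the rational complexity $D$ of $s$ relative to $R$ and proved
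$$\frac{c_m}{D^{m+1}}\le 2-\mathrm{SD}(R;s)\le\frac{C_m\log(2+D)}{D}.$$
For three slopes he obtained the exact order $1/D$. He tentatively conjectured that this order is correct for every $m$, possibly after an adjustment of the definition of $D$.

The second comes from distributed storage. In [8], the cut-set bound on the traffic needed to repair a failed node is derived, and in [9] it is approached by vector alignment. Following Guruswami and Wootters [10], it is shown in [11] that Reed–Solomon (RS) codes over large extension fields can attain the bound. The extension degree needed for equality is studied in [12], [13]. Cross-ratios appear in [12], and in the related computation problem of [14].

Over a prime field, every nontrivial repair scheme is nonlinear. In [15], Con and Tamo showed that most RS codes of dimension two over large prime fields come within an additive constant of the cut-set bound. For larger dimensions, their schemes need special helper sets. They also raised the cut-set bound by a constant independent of $p$. In [16], schemes with a few bits per helper are obtained from exponential sums. These works do not determine how closely a given code can approach the bound.

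In this paper, we prove Tao's conjecture with his original definition, and over every field. We then determine the order of the gap to the cut-set bound for every RS code of dimension at least three over a prime field.

Section II states and discusses the results, and Section III illustrates the ideas. The entropy inequality is proved in Section IV. Section V develops an alignment scheme over prime fields. Sum-difference exponents are treated in Section VI, arbitrary RS codes in Section VII, and almost all RS codes in Section VIII. Section IX contains concluding remarks.

**Notation**: Logarithms are natural, and entropies are taken of finitely valued random variables. An integer polynomial has *size at most $t$* if its total degree is at most $t$ and the absolute values of its coefficients sum to at most $2^t$. Given $\lambda=(\lambda_1,\dots,\lambda_m)$, the set of values at $\lambda$ of these polynomials is $U(t)$. Implied constants depend only on the numbers of slopes and nodes.

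## II. Main Contributions and Discussions

### A. Main Results

Let $\lambda_1,\dots,\lambda_m$ be distinct elements of a field $\mathbb F$, different from $0$ and $1$. Let $R=\{0,1,\infty,\lambda_1,\dots,\lambda_m\}$ and $s\in\mathbb F\setminus R$. The exponent $\mathrm{SD}(R;s)$ is the least constant such that
$$H(X+sY)\le \mathrm{SD}(R;s)\max_{a\in R}H(X+aY)$$
for all, possibly dependent, $\mathbb F$-valued $X,Y$. Here $X+\infty Y$ means $Y$. The *rational complexity* $D$ is the least positive integer such that $s=P(\lambda)/Q(\lambda)$, where $P,Q$ are integer polynomials of degree at most $D$ with coefficients of magnitude at most $2^D$, and $Q(\lambda)\ne0$. If there is no such representation, $D=\infty$.

**Theorem 1.** *For every $m\ge0$ there is $c_m>0$ such that, over every field and for all $R$ and $s$ as above,*
$$\frac{c_m}{D}\le 2-\mathrm{SD}(R;s)\le\frac{6(m+1)^2}{D}.$$

Next, let $\alpha_0,\dots,\alpha_d\in\mathbb F_p$ be distinct. Node $j$ stores $g(\alpha_j)$, where $g$ is an unknown polynomial of degree less than $k$. A *repair scheme* for Node $0$ consists of arbitrary functions $f_1,\dots,f_d$ on $\mathbb F_p$ such that the messages $f_j(g(\alpha_j))$ always determine $g(\alpha_0)$. The *repair bandwidth* $\beta$ is the minimum of $\sum_j\log|f_j(\mathbb F_p)|$. With $r=d-k+1$, the cut-set bound reads $\beta\ge\frac dr\log p$.

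Put $m=d-3$. Apply the Möbius map sending $\alpha_{d-2},\alpha_{d-1},\alpha_d$ to $0,1,\infty$, and denote the images of $\alpha_1,\dots,\alpha_m$ and $\alpha_0$ by $\lambda_1,\dots,\lambda_m$ and $\mu$. The *complexity* $\rho$ is the least positive integer for which
$$u_0+u_1\mu+\dots+u_{r-1}\mu^{r-1}=0\quad\text{with } u_i\in U(\rho)\subseteq\mathbb F_p\text{ not all zero}.\tag{1}$$

**Theorem 2.** *Let $3\le k<d$. There are $c,C>0$, depending only on $d$, such that for every prime $p$ and all distinct $\alpha_0,\dots,\alpha_d\in\mathbb F_p$,*
$$c\,\frac{\log p}{\rho}\le\beta-\frac{d}{d-k+1}\log p\le C\,\frac{\log p}{\rho}.$$

**Theorem 3.** *Let $3\le k<d<n$. For all but a fraction $O(p^{-1/4})$ of the choices of $n$ distinct evaluation points in $\mathbb F_p$, every failed node and every set of $d$ helpers satisfy*
$$\beta=\frac{d}{d-k+1}\log p+\Theta\big((\log p)^{1-\frac1{d-2}}\big).$$

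### B. The Price of Alignment

In both problems, the $\lambda_i$ act as the cross gains of [2], and $s$ or $\mu$ acts as the direct gain. The complexity replaces the Diophantine condition. It tells how large the box of monomials can be before separability fails. A box of side $\nu$ loses a fraction $O(1/\nu)$ at its boundary, which explains the terms $1/D$ and $1/\rho$.

The converses also use monomial directions. From an arbitrary signal that is almost aligned, we build one with many independent streams along every monomial of low degree and almost the same entropy. This signal absorbs every target of low complexity.

### C. Almost All Codes vs Every Code

By Theorem 2, a sequence of codes with fixed $3\le k<d$ attains the cut-set bound asymptotically if and only if $\rho\to\infty$. For the usual evaluation points $1,2,\dots,n$, the number $\mu$ is a fraction of bounded height. Hence $\rho=O(1)$, and the bound is missed by a constant factor for every $p$. By Theorem 3, almost all codes attain the bound asymptotically, but with an unbounded additive gap. The results of [15] show that the hypothesis $k\ge3$ is necessary for this gap.

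Our repair scheme is an existence result, and no claim is made about its running time. Theorem 1 does not address the arithmetic Kakeya conjecture, in which the number of slopes grows.

## III. Main Ideas and Basic Examples

The examples in this section are for motivation and are not used in the proofs.

**Example 1 (Four slopes).** Let $\lambda$ be a transcendental real number, $R=\{0,1,\infty,\lambda\}$, and $s=\lambda^D$. Let $X,Y$ be independent and uniform on the numbers $\sum_{e<D}c_e\lambda^e$ with integers $0\le c_e<2^D$. Each carries $D^2$ bits, while $X+Y$ and $X+\lambda Y$ carry at most $(D+1)^2$ bits. The directions of $X$ and $sY$ are disjoint, so $X+sY$ carries $2D^2$ bits. Thus $\mathrm{SD}(R;s)\ge2-4/D$.

> **Digits are directions.** The number $2$ can be treated as one more generator of the monomials. Adding signals and multiplying by a slope then enlarge the same box.

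**Example 2 (The cost of a dilation).** A polynomial of size $t$ in $m$ variables can have about $t^{m+1}$ binary digits. Building it one digit at a time takes that many applications of a sumset inequality, which is the source of the power $D^{m+1}$ in [7]. Yet multiplication by this polynomial lengthens each side of a box by only $O(t)$.

> **Cost is measured by side length.** Section IV proves that every random variable behaves like a box in this respect.

**Example 3 (A $[5,3]$ code).** After its symbols are scaled, the code is given by
$$x_0=x_1+x_2+x_3,\qquad \mu x_0=\lambda x_1+x_3+x_4.$$
Let each helper send the first $\nu$ binary digits of the fractional parts of $\lambda^ex_j/p$ for $e<\nu$. The decoder then approximates $\lambda^ex_0/p$ and $\mu\lambda^ex_0/p$ modulo one to about $\nu$ digits, for $e<\nu-1$. If these $2\nu^2-O(\nu)$ digits are independent, each helper needs only $\frac12\log_2p+O(\sqrt{\log p})$ bits.

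## IV. Entropy Calculus: A Plünnecke Type Theorem

The Ruzsa distance between two distributions on a field is
$$\operatorname{dist}(X,Y)=H(X'-Y')-\tfrac12H(X)-\tfrac12H(Y),$$
where $X',Y'$ are independent copies. It is symmetric, invariant under a common nonzero dilation, and at least $\frac12|H(X)-H(Y)|$. It also satisfies the triangle inequality [17]. Adding an independent summand never lowers entropy. For independent $X,Y,Z$, we have [18], [19]
$$H(X+Y+Z)-H(X+Y)\le H(X+Z)-H(X).\tag{2}$$

If $Z=(Z_l)_l$ is arbitrary, and the $N_l$ are independent of each other and of $Z$, then
$$H\Big(\sum_lZ_l\Big)\le H\Big(\sum_lN_l\Big)+\sum_l\big[H(Z_l+N_l)-H(N_l)\big].\tag{3}$$
Indeed, the left side is at most $H(\sum_l(Z_l+N_l))=H(\sum_lN_l)+I(Z;\sum_l(Z_l+N_l))$. By data processing, the last term is at most $H((Z_l+N_l)_l)-\sum_lH(N_l)$.

For integer dilations, bounds of the following kind go back to Bukh [20]. Our proof adapts the extremal argument of Petridis [21] and the fibring inequality with a penalized minimizer from [22]. Raghavan [23] used such a minimizer to control sums of undilated copies.

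**Theorem 4.** *Let $\lambda_0=1$, let $\lambda_1,\dots,\lambda_m$ be nonzero elements of a field, and let $Y_1,\dots,Y_q$ be independent copies of $Y$. Put $\delta=\sum_{i=0}^m\operatorname{dist}(Y,\lambda_iY)$. Let $t\ge1$ be an integer, and let $P_1,\dots,P_q$ be integer polynomials of total degree at most $t$ whose coefficients, taken together, have absolute values summing to at most $2^t$. Then*
$$H\Big(\sum_{j=1}^qP_j(\lambda)Y_j\Big)\le H(Y)+(q+4)(3t+1)\,\delta.$$

*Proof.* We work with pairs $\mathbf V=(V,W)$ of a field-valued variable and side information, and write $H(\mathbf V)=H(V|W)$. A linear combination of independent pairs keeps all their side information. Let $(b_1,\dots,b_{m+2})=(1,-1,-\lambda_1,\dots,-\lambda_m)$. Using independent copies of $\mathbf V$, define
$$\mathcal S\mathbf V=\sum_ib_i\mathbf V_i,\qquad\Delta(\mathbf V)=H(\mathcal S\mathbf V)-H(\mathbf V)\ge0.$$
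By (2), the variable $Y$ with trivial side information has $\Delta\le\delta$.

*Step 1: Choice of side information.* Let $T=3t+1$ and $\epsilon>0$. Among all pairs whose first component has the law of $Y$, choose $\mathbf Y=(Y,W)$ so that $\Delta(\mathbf Y)+I(Y;W)/T$ is within $\epsilon$ of the infimum. Then $\Delta(\mathbf Y)\le\delta+\epsilon$ and $I(Y;W)\le T(\delta+\epsilon)$.

Let $\mathbf V=(V,W')$ be independent of $\mathbf Y$, let $c\ne0$, and put $\mathbf Y^*=(Y,(W,W',V+cY))$. The chain rule gives
$$H(\mathbf V)+H(\mathbf Y)=H(\mathbf V+c\mathbf Y)+H(\mathbf Y^*).$$
Now take $m+2$ independent copies of $(\mathbf V,\mathbf Y)$, and let $\Omega$ collect their side information. Then
$$
\begin{aligned}
H(\mathcal S\mathbf V)+H(\mathcal S\mathbf Y)
&=H(\mathcal S(\mathbf V+c\mathbf Y))+H\Big(\sum_ib_iY_i\,\Big|\,\sum_ib_i(V_i+cY_i),\Omega\Big)\\
&\ge H(\mathcal S(\mathbf V+c\mathbf Y))+H(\mathcal S\mathbf Y^*),
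\end{aligned}
$$
where the inequality comes from conditioning on every $V_i+cY_i$. Subtracting gives $\Delta(\mathbf V+c\mathbf Y)-\Delta(\mathbf V)\le\Delta(\mathbf Y)-\Delta(\mathbf Y^*)$. By the choice of $\mathbf Y$, the right side is at most $(H(\mathbf Y)-H(\mathbf Y^*))/T+\epsilon$. Hence
$$\Delta(\mathbf V+c\mathbf Y)-\Delta(\mathbf V)\le\frac{H(\mathbf V+c\mathbf Y)-H(\mathbf V)}{T}+\epsilon.\tag{4}$$

*Step 2: Streams along all monomials.* The pair $\mathcal S^i\mathbf Y$ is obtained from $\mathbf Y$ by adding $(m+2)^i-1$ independent nonzero dilates of $\mathbf Y$. Put $a_i=H(\mathcal S^i\mathbf Y)-H(\mathbf Y)$ and $\delta'=\delta+(m+2)^T\epsilon$. Summing (4) over these additions gives, for $i<T$,
$$a_{i+1}-a_i=\Delta(\mathcal S^i\mathbf Y)\le\delta'+a_i/T.$$
Since $a_0=0$, we obtain $a_T\le T\delta'((1+1/T)^T-1)\le2T\delta'$. Thus every sub-sum of $\mathcal S^T\mathbf Y$ has entropy at most $H(\mathbf Y)+2T\delta'$.

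The coefficients of $\mathcal S^T\mathbf Y$ are the words of length $T$ in the $b_i$. Each signed monomial of degree $e\le t$ occurs at least $2^{T-e-1}\ge4^t$ times. To see this, fix the first $e$ letters and take the others from $b_1,b_2$.

*Step 3: Absorbing the polynomials.* Attach independent side information to the $Y_j$, so that each $(Y_j,W_j)$ is a copy of $\mathbf Y$. Write $\sum_jP_j(\lambda)Y_j=\sum_lc_lY_{j(l)}$, with at most $2^t$ terms and each $c_l$ a signed monomial of degree at most $t$. For each $l$, let $\mathbf N_l$ be a sum of $2^t$ fresh copies of $\mathbf Y$.

Both $\sum_lc_l\mathbf N_l$ and $\mathbf N_l+\mathbf Y$ are distributed as sub-sums of $\mathcal S^T\mathbf Y$. By (2), the increments in entropy from successive copies of $\mathbf Y$ are nonincreasing. Therefore
$$H(\mathbf N_l+\mathbf Y)-H(\mathbf N_l)\le2^{-t}\big(H(\mathbf N_l+\mathbf Y)-H(\mathbf Y)\big)\le2^{-t}\cdot2T\delta'.$$
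Apply (3) to the terms $c_lY_{j(l)}$ and the noises $c_lN_l$, conditionally on all side information. This gives
$$H\Big(\sum_jP_j(\lambda)Y_j\,\Big|\,W_1,\dots,W_q\Big)\le H(Y)+4T\delta'.$$
Removing the conditioning costs at most $qI(Y;W)\le qT\delta'$. Letting $\epsilon\to0$ completes the proof. ∎

## V. Alignment Scheme and Performance Analysis

Let $p$ be an odd prime, $m\ge1$, $r\ge2$, $\lambda\in(\mathbb F_p^*)^m$, and $\mu\in\mathbb F_p$. We consider a linear code whose words $(x_0,\dots,x_d)$ satisfy
$$\mu^ix_0=\sum_{j=1}^dh_{ij}x_j,\qquad0\le i<r,\tag{5}$$
where each $h_{ij}$ is zero or a monomial in $\lambda$ of degree less than $r$. The $\lambda_i$ may satisfy arbitrary relations, so it is not enough to count directions. We measure their information content instead.

Let $\rho$ be defined by (1), and put $L=\log p$ and $N=\lfloor\rho/(m+2)\rfloor$. For $1\le t<\rho$ we have $\mu\notin U(t)$. The residues $0,\dots,2^t$ therefore do not cover $\mathbb F_p$, and $|U(t)|\ge2^t$. In particular, $N=O(L)$. Counting polynomials gives $\log|U(t)|=O(t^{m+1})$. Until Theorem 5, we assume that $N$ exceeds a sufficiently large constant.

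**Construction of the directions**: For a vector $e=(e_0,\dots,e_m)$ of nonnegative integers, let $\theta_e=2^{e_0}\lambda_1^{e_1}\cdots\lambda_m^{e_m}$. Put $K=N^{m+2}$. For a finite set $I$ of such vectors, define
$$E_I(z)=K\sum_{e\in I}\sin^2\frac{\pi\theta_ez}{p},\qquad F(I)=-\log\mathbb E_z\exp(-E_I(z)),$$
where $z$ is uniform on $\mathbb F_p$. For the box $I=\{0,\dots,\nu-1\}^{m+1}$, we write $E_\nu$ and $F_\nu$. Three elementary properties are needed.

- **P1.** $\sqrt{E_\nu}$ is even and subadditive, because $|\sin|$ is.
- **P2.** $E_{\nu-r}(h_{ij}z)\le E_\nu(z)$, because a monomial only translates the box. This is the alignment property.
- **P3.** If $E_\nu(z)\le K/2$, then $E_{\nu-1}(z)\le E_\nu(z)/2$, and $\sin^2(\pi\theta_ez/p)\le2^{-\nu}$ for every $e$ in the box with $e_0=0$. Both claims follow because $\sin^22x\ge2\sin^2x$ whenever $\sin^2x\le1/2$.

Let $\xi$ be a random walk that takes, for each $e$ in the box, a Poisson$(K/2)$ number of steps $\pm\theta_e$ with independent uniform signs. Its characteristic function is $\exp(-E_\nu)$, which is positive. Hence
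$$\exp(-F_\nu)=\Pr(\xi=0)=\max_x\Pr(\xi=x).\tag{6}$$
For $\nu\le N$, the total number of steps is Poisson with mean at most $N^{2m+3}/2$.

**Lemma 1.** *For all $\nu\ge1$, $F_\nu\le F_{\nu+1}\le(1+1/\nu)^{m+1}F_\nu$.*

*Proof.* The first inequality is clear. For the second we use Ginibre's argument [24]. Let $c_e(z)$ and $s_e(z)$ be the cosine and sine of $2\pi\theta_ez/p$. For $t_e\ge0$, put $\Psi(t)=\log\mathbb E_z\exp(\sum_et_ec_e(z))$. The derivative $\partial_e\partial_f\Psi$ is a positive multiple of
$$\mathbb E_{z,z'}\,(c_e(z)-c_e(z'))(c_f(z)-c_f(z'))\exp\Big(\sum_gt_g(c_g(z)+c_g(z'))\Big).$$
Since $p$ is odd, we may substitute $z=u+v$ and $z'=u-v$. The expression becomes
$$4\,\mathbb E_{u,v}\,s_e(u)s_f(u)s_e(v)s_f(v)\exp\Big(2\sum_gt_gc_g(u)c_g(v)\Big).$$
Expanding the exponential turns this into a nonnegative combination of squares. Therefore $F(I)=K|I|/2-\Psi(\frac K2\mathbf 1_I)$ is submodular.

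Also, $F(\emptyset)=0$ and $F$ is invariant under translations of $I$. It follows that $F$ is concave in each side length of a box, and vanishes when that length is zero. Increasing one side from $\nu$ to $\nu+1$ thus multiplies $F$ by at most $1+1/\nu$. ∎

**Lemma 2.** *Let $\nu_0=\lfloor N/(13(m+1))\rfloor$. Then $F_{\nu_0}=\Omega(N)$, $F_N=O(N^{m+1})$, and $F_N\ge2F_{\nu_0}$.*

*Proof.* We first show that, for $\nu_0\le\nu\le N$,
$$\log|U(\lfloor\nu/3\rfloor)|-2\le F_\nu\le\log|U((m+1)\nu)|+1.\tag{7}$$
With probability at least $1/2$, the walk takes at most $N^{2m+3}\le2^\nu$ steps, and then $\xi\in U((m+1)\nu)$. The upper bound follows from (6).

For the lower bound, write $U=U(\lfloor\nu/3\rfloor)$ and suppose $E_\nu(z)\le K/2$. By P3, every $u\in U$ has $|\sin(\pi uz/p)|\le2^{\nu/3-\nu/2}\le1/2$, so $\cos(2\pi uz/p)\ge1/2$. By Parseval's identity for the indicator of $U$, such $z$ have density at most $4/|U|$. Hence $e^{-F_\nu}\le e^{-K/2}+4/|U|\le5/|U|$. This proves (7), and with it the first two claims.

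The third claim uses a standard sum-product argument, cf. [25]. Let $t+1<\rho$, and let $\mathcal R$ be the set of ratios $a/b$ with $a,b\in U(t)-U(t)$ and $b\ne0$. It contains $0$ and, by (1), does not contain $\mu$. Hence some $a/b\in\mathcal R$ has $1+a/b\notin\mathcal R$. The map $(u,u')\mapsto bu+(a+b)u'$ is then injective from $U(t)^2$ to $U(2t+3)$.

Using this twice, starting from $t=(m+1)\nu_0$, gives $|U(4t+9)|\ge|U(t)|^4$. Since $4t+9\le\lfloor N/3\rfloor$, inequality (7) yields $F_N\ge4F_{\nu_0}-6\ge2F_{\nu_0}$. ∎

**Lemma 3 (Separability).** *For $\nu\le N$,*
$$\mathbb E_z\exp\Big(-\sum_{i<r}E_\nu(\mu^iz)\Big)\le2e^{-rF_\nu}.$$

*Proof.* The left side equals $\Pr(\sum_i\mu^i\xi_i=0)$ for independent copies $\xi_i$ of $\xi$. If no walk takes more than $2^N$ steps, every $\xi_i$ lies in $U((m+1)N)$. Since $(m+1)N<\rho$, the sum then vanishes only if every $\xi_i$ does. By (6) and the exponential Markov inequality, the probability is at most $e^{-rF_\nu}+r\exp(N^{2m+3}-2^N)$. The second term is smaller than the first because $F_\nu=O(N^{m+1})$. ∎

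**Encoding of a single layer**: Fix $\nu_0\le\nu\le N$ and put $\sigma=F_\nu-F_{\nu-r}+1$. By Lemmas 1 and 2, $\sigma=O(F_\nu/N)$. By P3,
$$\mathbb E_z\big[e^{-E_\nu};\,E_\nu>2\sigma\big]\le e^{-K/2}+e^{-\sigma}e^{-F_{\nu-1}}\le\tfrac12e^{-F_\nu}.$$
Therefore $\mathcal B=\{z:E_\nu(z)\le2\sigma\}$ has density at least $\frac12e^{-F_\nu}$.

Choose a maximal family of disjoint translates $a+\mathcal B$. It has at most $2e^{F_\nu}$ members. Every $x\in\mathbb F_p$ lies in $a+\mathcal B-\mathcal B$ for one of them, and we set $f(x)=a$. By P1, $f(x)=f(x')$ implies $E_\nu(x-x')\le32\sigma$.

**Decoding of a single layer**: Suppose two codewords satisfy $f(x_j)=f(x'_j)$ for all $j\ge1$. By (5), P1, and P2, the difference $x_0-x_0'$ belongs to
$$\mathcal A=\{z:E_{\nu-r}(\mu^iz)\le32d^2\sigma\text{ for all }i<r\}.$$
By Markov's inequality and Lemma 3, there is a constant $\kappa$, independent of $\nu$, with
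$$|\mathcal A|/p\le2\exp(32rd^2\sigma-rF_{\nu-r})\le\exp\big(-r(1-\kappa/N)F_\nu\big).\tag{8}$$

**Performance analysis**: Put $L'=L/(r(1-\kappa/N))$, and use $q=\lceil L'/F_N\rceil$ layers. The term $z=0$ in Lemma 3 shows that $rF_N\le L+\log2$. Hence $qF_N\le2L'+1$, and Lemma 2 gives $qF_{\nu_0}\le L'+1$. Let $\nu$ be the least integer in $[\nu_0,N]$ with $qF_\nu\ge L'$. The last bound if $\nu=\nu_0$, and Lemma 1 otherwise, show that
$$qF_\nu=L/r+O(L/N).$$

Choose $\omega_1,\dots,\omega_q$ independently and uniformly from $\mathbb F_p^*$. Since $0\in\mathcal A$, a fixed $z\ne0$ satisfies $\omega_lz\in\mathcal A$ for all $l$ with probability at most $(|\mathcal A|/p)^q$. By (8), this is at most $1/p$. So the $\omega_l$ can be fixed in such a way that no nonzero $z$ has this property.

Helper $j$ sends $f(\omega_1x_j),\dots,f(\omega_qx_j)$. Each $\omega_lx$ is a codeword, so the messages determine $x_0$. The logarithm of the number of possible messages of a helper is at most $q(F_\nu+\log2)=L/r+O(L/N)$.

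When $N$ is bounded, the same estimate holds if every helper sends its whole symbol. We have proved the following.

**Theorem 5.** *In a linear code satisfying (5), the symbol $x_0$ can be repaired with bandwidth at most $\frac dr\log p+O((\log p)/\rho)$. The implied constant depends only on $m$, $r$, and $d$.*

## VI. Sum-Difference Exponents

### A. The Exponent $2-O(1/D)$ is Achievable

Let $\mathcal Q_\nu$ be the set of values at $\lambda$ of polynomials with degree less than $\nu$ in each variable and integer coefficients in $[0,2^\nu)$. Put $\phi(\nu)=\log|\mathcal Q_\nu|>0$. Sets of polynomial values also underlie the lower bound in [7]. The logarithmic factor there is removed by the following doubling estimate.

Splitting the digits and each range of exponents in half covers $\mathcal Q_{2N}$ by a sum of $2^{m+1}$ dilates of $\mathcal Q_N$. Hence $\phi(2N)\le2^{m+1}\phi(N)$ for every $N\ge1$, and some $\nu\in[N,2N)$ has
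$$\phi(\nu+1)\le2^{(m+1)/N}\phi(\nu).$$

If $D<2m+2$, the upper bound in Theorem 1 exceeds $2$ and is trivial. Otherwise take $N=\lfloor D/(2m+2)\rfloor\ge D/(4m+4)$, and let $X,Y$ be independent and uniform on $\mathcal Q_\nu$. For each $a\in R$, the variable $X+aY$ lies in $\mathcal Q_{\nu+1}$.

If two distinct pairs gave the same value of $X+sY$, then $s$ would be a ratio of two differences of elements of $\mathcal Q_\nu$. This would force $D\le(m+1)\nu<D$. Therefore $H(X+sY)=2\phi(\nu)$, and
$$\mathrm{SD}(R;s)\ge2\cdot2^{-(m+1)/N}\ge2-\frac{6(m+1)^2}{D}.$$
If $D=\infty$, then $N$ can be arbitrary and $\mathrm{SD}(R;s)=2$.

### B. The Loss $\Omega(1/D)$ is Unavoidable

Let $D<\infty$ and $\lambda_0=1$. We first claim that any two distributions $A,B$ satisfy
$$\operatorname{dist}(A,-sB)\le O(D)\sum_{i=0}^m\operatorname{dist}(A,-\lambda_iB).\tag{9}$$
Write $s=P(\lambda)/Q(\lambda)$ as in the definition of $D$. Theorem 4, applied to $Q$ and $-P$ with $t=(m+1)D+1$, gives $\operatorname{dist}(B,sB)\le O(D)\sum_i\operatorname{dist}(B,\lambda_iB)$. The triangle inequality gives
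$$
\begin{aligned}
\operatorname{dist}(B,\lambda_iB)&\le\operatorname{dist}(A,-B)+\operatorname{dist}(A,-\lambda_iB),\\
\operatorname{dist}(A,-sB)&\le\operatorname{dist}(A,-B)+\operatorname{dist}(B,sB).
\end{aligned}
$$
Together, these prove (9).

It remains to handle dependent variables. A reduction for this purpose is given in [7]. We include a short version, based on the paths of length three in the entropic Balog–Szemerédi–Gowers theorem [17].

Given $X,Y$, put $H_0=\max_{a\in R}H(X+aY)$ and $\epsilon=2H_0-H(X+sY)\ge0$. Then $H(X,Y)\ge2H_0-\epsilon$, and both $H(X|Y)$ and $H(Y|X)$ are at least $H_0-\epsilon$. Form a Markov chain $X'\leftrightarrow Y\leftrightarrow X\leftrightarrow Y'$ in which $(X',Y)$ and $(X,Y')$ have the law of $(X,Y)$. Its entropy is at least $4H_0-3\epsilon$, so
$$H(X,Y|X',Y')\ge2H_0-3\epsilon.\tag{10}$$

The triple $(X'+\lambda_iY,\ X+\lambda_iY,\ X+\lambda_iY')$ has entropy at most $3H_0$. It determines $X'+\lambda_iY'$, and together with $(X',Y')$ it determines $(X,Y)$. Its entropy is therefore at least $H(X'+\lambda_iY')+H(X,Y|X',Y')$. By (10),
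$$H(X'+\lambda_iY')\le H_0+3\epsilon.$$

Let $A_y$ be the law of $X$ given $Y=y$, and $B_x$ the law of $Y$ given $X=x$. Given $(X,Y)$, the variables $X',Y'$ are independent with laws $A_Y,B_X$. Hence $\mathbb E\operatorname{dist}(A_Y,-\lambda_iB_X)\le4\epsilon$, and (9) gives
$$\eta:=\mathbb E\operatorname{dist}(A_Y,-sB_X)=O(D\epsilon).$$
By the triangle inequality, $\mathbb E\operatorname{dist}(A_Y,A_Y)$ and $\mathbb E\operatorname{dist}(B_X,B_X)$ are at most $2\eta$. Passing through $-sB_X$ and $A_Y$ also gives $\mathbb E\operatorname{dist}(A_{Y'},-sB_{X'})\le3\eta$.

Given $(X',Y')$, draw $V\sim A_{Y'}$ and $V'\sim B_{X'}$ independently of each other and of $(X,Y)$. Apply (3) with the noises $-V$ and $-sV'$, and then drop part of the conditioning. This gives
$$
\begin{aligned}
H(X+sY|X',Y')\le{}&H(V+sV'|X',Y')+[H(X-V|Y')-H(V|Y')]\\
&+[H(Y-V'|X')-H(V'|X')]\\
\le{}&(H_0+3\eta)+2\eta+2\eta.
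\end{aligned}
$$
By (10), $I(X,Y;X',Y')\le3\epsilon$. Thus $2H_0-\epsilon=H(X+sY)\le H_0+7\eta+3\epsilon$, and so $H_0=O(D\epsilon)$. This means $H(X+sY)\le(2-c_m/D)H_0$, which proves Theorem 1. ∎

## VII. Reed–Solomon Codes over Prime Fields

### A. System Model

The parity checks of the code on $\alpha_0,\dots,\alpha_d$ are the vectors $(v_jw(\alpha_j))_j$ with $\deg w<r$, where $v_j=\prod_{l\ne j}(\alpha_j-\alpha_l)^{-1}$. Let $\varphi$ be the Möbius map of Section II, and extend the notation by $\lambda_{d-2}=0$, $\lambda_{d-1}=1$, and $\lambda_d=\infty$.

The polynomials $(z-\alpha_d)^{r-1}\varphi(z)^i$, $0\le i<r$, form a basis for the possible $w$. Only the last one is nonzero at $\alpha_d$. Scaling each symbol by a nonzero constant does not affect $\beta$, and brings the checks to the form
$$G(\mu)x_0=\sum_{j=1}^dG(\lambda_j)x_j\qquad\text{for all }G\in\mathbb F_p[z],\ \deg G<r.\tag{11}$$
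Here $G(\infty)$ denotes the coefficient of $z^{r-1}$. We write $L=\log p$, $\ell=L/r$, and $\beta=d\ell+\Gamma$.

### B. The Excess $O(L/\rho)$ is Achievable

Since $3\le k<d$, we have $m\ge1$, $r\ge2$, and $p\ge5$. Taking $G=z^i$ in (11) gives a system of the form (5). Theorem 5 yields $\Gamma=O(L/\rho)$.

### C. The Excess $\Omega(L/\rho)$ is Unavoidable

Fix an optimal scheme. Let $X=(X_0,\dots,X_d)$ be a uniform codeword, and let $M=(M_1,\dots,M_d)$ be the messages. Any $k$ symbols of $X$ are independent and uniform.

**The messages are almost independent**: Let $J$ be a set of $k-1$ helpers, and let $J^c$ consist of the other $r$. The symbol $X_0$ is independent of $M_J$ and is determined by $M$. Hence
$$H(M_{J^c}|M_J)=L+H(M_{J^c}|M_J,X_0).\tag{12}$$
In particular, the entropies of any $r$ messages sum to at least $L$. By averaging, the entropies of any $d-1$ messages sum to at least $(d-1)\ell$. Thus $H(M_j)\le\ell+\Gamma$ for all $j$, and consequently $H(M_j)\ge\ell-(r-1)\Gamma$. With (12) and the independence of the messages in $J$, this gives
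$$
\begin{gathered}
H(X_j|M_j)=L-\ell+O(\Gamma),\qquad H(M)\ge d\ell-O(\Gamma),\\
H(M_{J^c}|M_J,X_0)=O(\Gamma).
\end{gathered}\tag{13}
$$

**Alignment is forced**: Let $S$ be a set of $r-1$ helpers with $d\notin S$. Put $G_S(z)=\prod_{l\in S}(z-\lambda_l)$, so that $G_S(\infty)=1$. Fix a helper $j\notin S\cup\{d\}$.

There are $k\ge3$ helpers outside $S$. Choose one of them, $i\ne j,d$, and let $J$ consist of the remaining $k-1$. By (11), the independence of $X_0$ and $X_J$, and (13),
$$
\begin{aligned}
H\Big(\sum_{l\in J}G_S(\lambda_l)X_l\,\Big|\,M_J\Big)&=H(X_i|M_J,X_0)\\
&\le H(X_i|M_i)+H(M_i|M_J,X_0)\le L-\ell+O(\Gamma).
\end{aligned}
$$
The summands are independent given $M_J$, so we may drop all except those indexed by $j$ and $d$. Let $A_j$ denote the conditional law of $X_j$ given $M_j$, viewed as a random distribution. We obtain
$$\mathbb E\operatorname{dist}(A_d,-G_S(\lambda_j)A_j)=O(\Gamma).\tag{14}$$
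Here $M_d$ and $M_j$ are independent, the distances are nonnegative, and there are boundedly many pairs $(S,j)$. So we can fix a value of $M_d$ such that a variable $Y$ with the corresponding law $A_d$ satisfies
$$\mathbb E\operatorname{dist}(Y,-G_S(\lambda_j)A_j)=O(\Gamma)\quad\text{for all }(S,j).\tag{15}$$
In particular, $H(Y)=L-\ell+O(\Gamma)$ and $\operatorname{dist}(Y,Y)=O(\Gamma)$.

For $1\le l\le m$, choose a set $S'$ of $r-2$ helpers avoiding $l,d-2,d-1,d$. This is possible because $d-4\ge r-2$. Then $G_{S'\cup\{l\}}(0)=\lambda_lG_{S'\cup\{d-1\}}(0)$. Two applications of (15) with $j=d-2$, and the triangle inequality, give
$$\operatorname{dist}(Y,\lambda_lY)=O(\Gamma).$$
Thus Theorem 4 applies to $Y$ with $\delta=O(\Gamma)$.

For each helper $j<d$, put $\gamma_j=G_S(\lambda_j)$ for some $S$ avoiding $j$ and $d$. Put $\gamma_d=-1$. Every $\gamma_j$ is a nonzero element of $U(r)$, and
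$$\mathbb E\operatorname{dist}(Y,-\gamma_jA_j)=O(\Gamma).\tag{16}$$
For $j=d$, this follows from (14), (15), and the triangle inequality.

**A short relation is an obstruction**: Let $Y_1,\dots,Y_d$ be independent copies of $Y$, independent of $X$, and put $Z_j=X_j+Y_j/\gamma_j$. Each $Z_j$ is uniform, while (16) gives $H(Z_j|M_j)\le L-\ell+O(\Gamma)$. Therefore
$$H(M_j|Z_j)=H(M_j)+H(Z_j|M_j)-L=O(\Gamma).$$
For $Z=(Z_1,\dots,Z_d)$, it follows that
$$H(Z)=I(X;Z)+dH(Y)\ge H(M)-\sum_jH(M_j|Z_j)+dH(Y)\ge dL-O(\Gamma).$$
Hence every nonzero linear form in $Z$ has entropy at least $L-O(\Gamma)$.

Let $G(z)=\sum_iu_iz^i$ be given by (1). It has at most $r-1$ roots, so the form $\sum_jG(\lambda_j)Z_j$ is nonzero. Since $G(\mu)=0$, equation (11) shows that this form equals $\sum_jG(\lambda_j)\gamma_j^{-1}Y_j$. After multiplication by $\prod_j\gamma_j$, its coefficients are values of polynomials of size $O(\rho)$. Theorem 4 now gives
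$$L-O(\Gamma)\le H(Y)+O(\rho\Gamma)=L-\ell+O(\rho\Gamma).$$
Thus $\Gamma=\Omega(L/\rho)$, which proves Theorem 2. ∎

## VIII. Almost All Reed–Solomon Codes

By Theorem 2 and a union bound over the failed node and its helpers, it suffices to show that $\rho=\Theta(L^{1/(m+1)})$ with probability $1-O(p^{-1/4})$.

Möbius maps act sharply $3$-transitively on the projective line. For uniformly random distinct points of that line, $(\lambda,\mu)$ is therefore uniform among tuples of distinct elements of $\mathbb F_p\setminus\{0,1\}$. At a cost of $O(1/p)$ in probability, we may thus take $(\lambda,\mu)$ uniform on $\mathbb F_p^{m+1}$.

### A. The Complexity is Not Too Small

There are $\exp(O(t^{m+1}))$ tuples of $r$ polynomials of size at most $t$. For each $\lambda$, a tuple whose values are not all zero satisfies the equation in (1) for at most $r-1$ values of $\mu$. Hence
$$\Pr(\rho\le t)\le\exp(O(t^{m+1}))/p.$$
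This is $O(p^{-1/2})$ when $t$ is a sufficiently small multiple of $L^{1/(m+1)}$.

### B. The Complexity is Not Too Large

Put $\nu=\lceil L^{1/(m+1)}\rceil$ and $Q=\lceil p^{2/(3\nu^m)}\rceil$. Let $\mathcal P$ be the set of polynomials with degree less than $\nu$ in each variable and integer coefficients in $[0,Q)$. Then
$$|\mathcal P|\ge p^{2/3},\qquad|\mathcal P-\mathcal P|\le4^{\nu^m}p^{2/3}=p^{2/3+o(1)}.$$
A nonzero difference remains nonzero modulo $p$. By the Schwartz–Zippel bound, it vanishes at $\lambda$ with probability at most $m\nu/p$. So evaluation at $\lambda$ is injective on $\mathcal P$, except with probability $p^{-1/3+o(1)}$.

Since $|\mathcal P|^2>p$, two distinct pairs $(P_0,P_1)\in\mathcal P^2$ give the same value of $P_0(\lambda)+\mu P_1(\lambda)$. When evaluation is injective, their difference is a nontrivial relation of the form (1). Its size is $O(\nu+\log Q)=O(\nu)$, so $\rho=O(L^{1/(m+1)})$. As $m+1=d-2$, Theorem 3 follows. ∎

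## IX. Conclusion

We have determined the order of the loss of real alignment in two settings. For any fixed number of slopes, the sum-difference exponent is $2-\Theta(1/D)$, as conjectured in [7]. For RS codes of dimension at least three over prime fields, the repair bandwidth exceeds the cut-set bound by $\Theta((\log p)/\rho)$, which is $\Theta((\log p)^{1-1/(d-2)})$ for almost all codes. In both settings, a box of monomial directions attains this order, and Theorem 4 shows that no other construction improves on it. The optimal constants, and their dependence on the number of slopes or helpers, remain open.
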